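\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\fpr}{fpr}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathcal A}\newcommand{\W}{\mathcal W}
\newcommand{\lin}{\mathrm{lin}}\newcommand{\GaL}{\Gamma\mathrm L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Primitive IBIS groups of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

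\begin{abstract}
A finite permutation group is IBIS if its irredundant bases all have the same size. Cameron asked which primitive groups have this property. We answer the question, for every base size, up to finitely many groups. Most of the work concerns affine groups. Here we prove that the point stabilizer is a Frobenius complement, a one-dimensional semilinear group, one of two kinds of imprimitive group, or a classical group on its natural module, and we decide exactly which of these are IBIS. We also settle the remaining almost simple case, that of groups of Lie type with base size at most $5$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. A sequence $(\omega_1,\dots,\omega_t)$ of points is an \emph{irredundant base} if
$$G>G_{\omega_1}>G_{\omega_1,\omega_2}>\dots>G_{\omega_1,\dots,\omega_t}=1,$$
with all inclusions strict. The least possible $t$ is the \emph{base size} $b(G)$. Cameron and Fon-Der-Flaass \cite{CF} proved that the irredundant bases are the bases of a matroid precisely when they all have the same size, and they called such groups \emph{IBIS}. These groups are too varied for a general classification, but Cameron \cite[Section 4.14]{Cam} proposed classifying the primitive ones.

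Lucchini, Morigi and Moscatiello \cite{LMM} reduced this problem to affine and almost simple groups, the only other examples being the diagonal groups $\PSL_2(2^f)^2$. Lee and Spiga \cite{LeSp} dealt with alternating socles and conjectured a list of all almost simple examples. Lee \cite{Lee} dealt with sporadic socles. Mastrogiacomo and Spiga \cite{MS} added the orthogonal groups in (4) below to that list. They settled the subspace actions of classical groups, and all groups of Lie type with $b(G)\ge5$ in the classical case and $b(G)\ge6$ in the exceptional case. For affine groups, Lucchini and Malinin \cite{LM} treated point stabilizers that are soluble and quasi-primitive, nilpotent, or of odd order.

These papers leave open the general affine case and the groups of Lie type with small base. We settle both, apart from finitely many groups.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that a primitive group $G$ of degree greater than $n_0$ is IBIS if and only if it is one of the following.
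\begin{enumerate}
\item An affine group listed in Theorem~\ref{affine}.
\item $\PSL_2(2^f)\times\PSL_2(2^f)$ in its diagonal action.
\item $\Alt(n)$ or $\Sym(n)$ on $n$ points, or $\SL_n(2)$ or $\Sp_n(2)$ on non-zero vectors.
\item A simple group $\Omega_n^\pm(q)$, with $n\ge4$ and $q\ge4$ both even, on non-singular points.
\item A group with socle $\PSL_2(q)$ on the projective line, in which the stabilizer of three points is trivial or has prime order.
\item $\SL_2(q)$ of degree $q(q-1)/2$ with $q$ even, or $\mathrm P\GaL_2(q)$ of degree $q(q\pm1)/2$ with $q=2^f$ and $f$ an odd prime.
\item $\Sz(q)$ of degree $q^2+1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{affine}
Let $H$ be an irreducible linear group on an $\F_p$-space $V$ with $|V|>n_0$. Then $V\rtimes H$ is IBIS if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $H$ acts semiregularly on the non-zero vectors.
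\item[(b)] $H\le\GaL_1(|V|)$, and $H_v$ has prime order for every $v\ne0$.
\item[(c)] $V=W\oplus W$ and $H=\{(a,b)\pi\in L\wr\Sym(2)\mid ab\in D\}$, where $L\le\GL(W)$ is regular on $W\setminus\{0\}$ and $L'\le D\le L$ with $D\neq1$.
\item[(d)] $V=\F_q^3$ with $q$ odd, and $H$ is the group of monomial matrices of determinant $1$.
\item[(e)] $\SL_n(q)\le H\le\GL_n(q)$ with $n\ge2$.
\item[(f)] $H=H_0\langle\varphi\rangle$, where $\varphi$ is a field automorphism of prime order with fixed field $\F_{q_0}$, and $H_0\le\GL_n(q)$, $n\ge2$, contains all matrices whose determinant has norm $1$ over $\F_{q_0}$.
\item[(g)] $\Sp_n(q)\trianglelefteq H\le\GL_n(q)$ with $n\ge4$.
\item[(h)] $\SU_n(q)\trianglelefteq H\le\GaL_n(q^2)$ with $n\ge2$ and $H\cap\GU_n(q)\ne\SU_n(q)$. Moreover $H\le\GL_n(q^2)$ if $n\ge3$, and $H_v\le\GL_2(q^2)$ for all $v\ne0$ if $n=2$.
\item[(i)] $\Omega_n^\epsilon(q)\trianglelefteq H\le\GL_n(q)$ with $n\ge3$ (and $q$ odd if $n$ is odd), $H$ contains no reflection, and either $q\ge4$, or $q=3$ and $\SO_n^\epsilon(3)\le H$.
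\end{enumerate}
In {\rm(e)--(i)}, $V$ is the natural module. For $H\ne1$, the base size of $V\rtimes H$ is $2$ in {\rm(a)}, $3$ in {\rm(b)--(d)}, $n+2$ in {\rm(f)}, $n$ in {\rm(i)}, and $n+1$ otherwise.
\end{thm}

The groups in (b) are described explicitly in \cite{LM}, where (c) also appears with $L$ cyclic. Theorem~\ref{main} confirms the conjectured list \cite[Table 1]{MS} in large degree, with two amendments. The Ree groups ${}^2G_2(q)$ with $q>3$ must be removed. The $3$-transitive groups $\PSL_2(q).2s$, with $s$ prime, that do not contain $\PGL_2(q)$ must be added.

Some exceptions are unavoidable, as the Mathieu groups and $2^4\rtimes\Alt(7)$ show. We neither compute $n_0$ nor list the exceptions. The proof uses the classification of the finite simple groups.

The affine case rests on Lemma~\ref{split}: a pointwise stabilizer of base size at least $2$ cannot act non-trivially on both summands of a direct decomposition. Combined with the geometry of the weight polytope, this handles modules in defining characteristic without tables of modules. In the almost simple case, an inequality for geometric lattices forces the point stabilizer to be large, and its root subgroups then give long irredundant bases.

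\section{Preliminaries}

Throughout, \emph{large} means greater than a suitable absolute constant. The fixed sets of subgroups of $G$ are called \emph{flats}, and pointwise stabilizers are called \emph{closed} subgroups. The \emph{closure} of $A\le G$ is the pointwise stabilizer of its fixed set. It is normalized by $N_G(A)$.

\begin{lemma}\label{basic}
Let $K$ be a closed subgroup of an IBIS group.
\begin{enumerate}
\item $K$ is IBIS, and $b(K_\alpha)=b(K)-1$ whenever $K$ moves $\alpha$.
\item If $K$ moves $\alpha$ and $\beta$, and $K_\alpha\le K_\beta$, then $K_\alpha=K_\beta$.
\item $b(K)\le1$ if and only if all non-identity elements of $K$ have the same fixed points.
\end{enumerate}
\end{lemma}
\begin{proof}
Prefixing a fixed irredundant sequence turns the irredundant bases of $K$ into irredundant bases of the whole group. This gives (1). It follows that a proper closed subgroup of $K$ has smaller base size, which gives (2). Both conditions in (3) say that $K_\alpha=1$ for every moved point $\alpha$.
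\end{proof}

\begin{lemma}\label{large}
If $G$ is a primitive IBIS group with $b(G)\ge3$ and point stabilizer $M$, then $|\Omega|<|M|^2$.
\end{lemma}
\begin{proof}
The flats form a geometric lattice whose atoms are the points \cite{CF}. Let $\rho$ be the number of lines through a point. Projecting a line from a point outside it shows that it has at most $\rho$ points, so $|\Omega|\le\rho^2$. A geometric lattice has at least as many coatoms as atoms \cite{Gr}. Hence at least $\rho$ maximal proper flats contain the point fixed by $M$. Their pointwise stabilizers are non-trivial subgroups of $M$ which meet pairwise trivially, so $\rho<|M|$.
\end{proof}

\subsection{Linear groups}
The group $V\rtimes H$ is IBIS if and only if $H$ is IBIS on $V$, and $b(V\rtimes H)=b(H)+1$. In this subsection $H$ is irreducible and IBIS. When $H$ normalizes a field $E\subseteq\End(V)$ and $K\le H$, we write $K^\lin$ for the group of $E$-linear elements of $K$. An element fixing an $E$-line pointwise is $E$-linear.

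\begin{lemma}\label{split}
Let $K\le H$ be closed and let $A=A_1\oplus\dots\oplus A_t$ be a direct sum of $K$-invariant subspaces. If $K$ acts non-trivially on at least two of them, then $b(K)=1+b(K_{(A)})$. In particular $b(K)=1$ if $K$ is faithful on $A$.
\end{lemma}
\begin{proof}
Suppose that $K$ moves $a\in A_i$ and $a'\in A_j$, where $i\ne j$. Then $K_{a+a'}=K_a\cap K_{a'}$, so $K_a=K_{a'}$ by Lemma~\ref{basic}(2). Thus all moved vectors in $\bigcup A_i$ have the same stabilizer, which must be $K_{(A)}$.
\end{proof}

\begin{lemma}\label{h90}
Let $v\ne0$. Suppose that $H_v$ stabilizes an $E$-line which $H_v^\lin$ fixes pointwise. Then $H_v=H_x$ for some non-zero $x$ on this line.
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90, $H_v$ fixes a non-zero vector of the line. Apply Lemma~\ref{basic}(2).
\end{proof}

\begin{lemma}\label{irr}
Let $N=S_1\cdots S_t$ be a product of components of $H$ for which $V$ is homogeneous. Let $A=A_1\cdots A_t$, with $A_i$ a non-central subgroup of $S_i$, and suppose that $Y=C_V(A)\neq0$. If the closure $K$ of $A$ has $b(K)\ge2$, then $N$ is irreducible on $V$.
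\end{lemma}
\begin{proof}
Let $g\in K$. If $S_i^g$ is not one of the $S_j$, then it centralizes $A$ and so stabilizes $Y$. Then $S_i$ stabilizes $Y$ too, and acts trivially on it because $A_i$ does. This is impossible, so $g$ normalizes $N$. For $c\in\End_N(V)$, the $N$-endomorphism $c^g-c$ vanishes on $Y$, and $Y$ generates $V$ as an $N$-module. Hence $g$ centralizes $\End_N(V)$ and preserves every $N$-submodule. Now apply Lemma~\ref{split}.
\end{proof}

\subsection{Groups of Lie type}
Let $S$ be a large quasisimple group of Lie type in characteristic $p$. Let $\W$ be the Weyl group of its $BN$-pair, a reflection group of rank $\ell$. We normalize the roots of $\W$ to be unit vectors, and write $X_\alpha$ for the root subgroups.

Let $P_J$ be a proper parabolic subgroup and $\omega$ the sum of the fundamental weights outside $J$. The cosets of $P_J$ in the standard apartment correspond to the points of the orbit $\A=\omega\W$, and $X_\alpha$ fixes $\mu\in\A$ if and only if $(\mu,\alpha)\ge0$. Let $d=d_J$ be the number of positive roots not orthogonal to $\omega$. A minimal gallery gives points $\omega=\mu_0,\dots,\mu_d$ of $\A$ and roots $\beta_1,\dots,\beta_d$ such that
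\begin{equation}\label{gallery}
X_{\beta_i}\text{ fixes }\mu_0,\dots,\mu_{i-1}\text{ and moves }\mu_i .
\end{equation}

Now let $V$ be a non-trivial irreducible $\F_pS$-module and $E=\End_S(V)$. By Steinberg's theorems, $\bar V=V\otimes_E\bar\F_p$ is an irreducible module for the corresponding algebraic group, with highest weight $\lambda=\sum a_i\omega_i$, where $0\le a_i<q$. We write $\alpha_i$ for the simple roots of the algebraic group. We use the following consequences of the theorems of Steinberg, Curtis and Smith (see \cite[Section 2.8]{GLS}).
\begin{enumerate}
\item[(R1)] If $P$ is a Sylow $p$-subgroup, then $C_V(P)$ is an $E$-line. We call these lines \emph{extremal}. They are permuted like the cosets of some $P_J$, and the lines $V_\mu$, for $\mu\in\A$, are independent.
\item[(R2)] If $Q$ and $Q^-$ are the radicals of opposite standard parabolic subgroups, then $V=C_V(Q)\oplus[V,Q^-]$. Over $\bar\F_p$ both summands are sums of weight spaces.
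\item[(R3)] Exclude the Suzuki and Ree groups. If the $p^j$-digit of $a_i$ is non-zero, then $\lambda-p^j\alpha_i$ is a weight. Moreover, if $B=\{v\mid[v,P]\le C_V(P)\}$, then $\dim_EB/C_V(P)$ is at least the number of non-zero $p$-adic digits of the $a_i$.
\item[(R4)] Let $S$ be a quotient of $\SL_m(q)$ and $\lambda=a\omega_1$, and let $D$ be the sum of the $p$-adic digits of $a$. Then $\bar V$ embeds in a tensor product of $D$ Frobenius twists of the natural module, and the extremal lines are spanned by the tensors $e\otimes\dots\otimes e$.
\end{enumerate}

\section{Affine type}

In this section $H$ is irreducible on $V$, and $|V|$ is large. The word \emph{primitive} refers to the linear action.

\subsection{Classical groups}

\begin{prop}\label{classical}
Suppose that $H$ has a normal subgroup $S$ equal to $\SL_n(q)$ $(n\ge2)$, $\Sp_n(q)$ $(n\ge4)$, $\SU_n(q)$ $(n\ge3)$ or $\Omega_n^\epsilon(q)$ $(n\ge3)$, with natural module $V$. Then $H$ is IBIS if and only if it satisfies the corresponding conditions in {\rm(e)--(i)}.
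\end{prop}
\begin{proof}
Let $E=\End_S(V)$ and let $\theta$ generate $E^*$.

First let $S=\SL_n(q)$. If $H$ is $E$-linear, then the flats are the $E$-subspaces, and $H$ is IBIS. Suppose that $H$ is IBIS but not linear. Since $S$ is transitive on non-zero vectors, $H_v$ induces on $Ev$ a group of order $|H:H^\lin|$. This order is prime, since otherwise $H_{v,\theta v}<H_{v,\eta v}<H_v$ for some $\eta$ in an intermediate field. For any basis, $(e_1,\theta e_1,e_2,\dots,e_n)$ is an irredundant base. So every basis has a non-trivial stabilizer, and $H$ contains all $\GL_n(q)$-conjugates of $\varphi$. This is condition (f). Conversely, under (f) the flats are the $E$-subspaces and the $\F_{q_0}$-spans of $E$-independent sets, and every irredundant base has size $n+1$.

In the other cases $H$ consists of semi-similarities. Put $r=n-1$ in the orthogonal case and $r=n$ otherwise. Let $u\ne0$ be singular. For $v\in u^\perp\setminus Eu$, the group $S$ contains an Eichler transformation with fixed space $\langle u,v\rangle^\perp$. In the symplectic and unitary cases it also contains a transvection with fixed space $u^\perp$. So a maximal chain of subspaces from $Eu$ to $u^\perp$ gives an irredundant base of size at least $r$ starting with $u$.

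There is also a base of size $r$. Take a basis of $V$, or of $u^\perp$ in the orthogonal case, on which the form takes two values with ratio $\theta$ (or $\theta^2$ if $S=\Omega_3(q)$). A semi-similarity fixing this basis is linear, and then trivial. So if $H$ is IBIS, then $b(H)=r$ and $H_u=H_{(Eu)}$ is linear. Unless $S=\Omega_3(q)$, the group $S$ is transitive on non-zero singular vectors, and hence $H$ is linear.

Suppose that $H$ is linear. In the symplectic and unitary cases, $H$ is IBIS if and only if every hyperplane is a flat. This is automatic in the first case, and means $H\cap\GU_n(q)\ne\SU_n(q)$ in the second.

In the orthogonal case, the axis of a reflection in $H$ would extend a chain as above and give an irredundant base of size $n$. (For $n=3$, note that every line is a flat, since $q$ is large.) If $H$ has no reflections, no hyperplane is a flat. Then $H$ is IBIS if and only if $U^\perp$ has non-trivial pointwise stabilizer for every plane $U$. Eichler transformations deal with degenerate planes. For the others we need $H\cap\mathrm O_2^\pm(q)\ne1$, which is the condition on $q$ in (i).

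It remains to exclude a non-linear IBIS group with $S=\Omega_3(q)$. Here $b(H)=2$ and all $E$-lines are flats. So all stabilizers of non-zero vectors are linear, and $H$ has no reflections. Both cosets of $S$ in $\SO_3(q)$ contain involutions, so the projection of $H^\lin\le\SO_3(q)\times E^*$ to $E^*$ has odd order.

The stabilizer in $S$ of a singular line induces all squares on it. If an element of $H$ acts on this line as $\gamma\tau$, with $\gamma\in E^*$ and $\tau$ a field automorphism, then its square is $\tau^2$ times a square. Hence $\tau^2=1$ and $|H:H^\lin|=2$. So the subgroup of $\GaL_1(q)$ induced by $H$ on the values of the quadratic form contains a non-linear involution, and this fixes a non-zero value. Since $S$ is transitive on the vectors with that value, a non-linear element fixes one of them, a contradiction.
\end{proof}

\subsection{Components of Lie type in characteristic $p$}
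In this subsection $H$ is primitive and IBIS, and $S$ is a large component of Lie type in characteristic $p$, not of type $A_1$. We prove the following.

\begin{prop}\label{lie}
$S$ is a normal classical subgroup of $H$, and $V$ is its natural module.
\end{prop}

The module $V$ is homogeneous for $S$. A Sylow $p$-subgroup $P$ of $S$ is non-abelian, and $P'$ fixes every $v$ with $[v,P]\le C_V(P)$. So the closure of $P$ has base size at least $2$, and $S$ is irreducible by Lemma~\ref{irr}. In particular $S\trianglelefteq H$. We use the notation of Section~2.2.

\begin{lemma}\label{polytope}
If $\ell\ge2$, then $\A$ is the vertex set of a simplex or a cross-polytope. That is, $(\W,\W_J)$ has type $(A_\ell,A_{\ell-1})$, $(B_\ell,B_{\ell-1})$ or $(D_\ell,D_{\ell-1})$, where $D_3=A_3$.
\end{lemma}
\begin{proof}
Suppose not. Then $|\A|>2\ell$. We first find $\Sigma\subseteq\A$, with $|\Sigma|<d$, such that every root is negative on some member of $\Sigma$.
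\begin{itemize}
\item If $\ell=2$ and $J=\emptyset$, take $\Sigma=\{\pm\omega\}$.
\item In the other cases of type $A_\ell$ we have $d>\ell+1$. Take the $\ell+1$ cyclic shifts of the coordinate vector $\omega$. They sum to zero, and no root is orthogonal to all of them.
\item Otherwise, Steinitz's theorem \cite{DGK} gives at most $2\ell$ points of $\A$ whose convex hull has $0$ in its interior. We have $d>2\ell$, except for the cube $(B_3,A_2)$ with $d=6$ and the half-cube $(D_5,A_4)$ with $d=10$. For the cube take an inscribed tetrahedron. For the half-cube take $(1,1,1,1,1)$ and the five sign vectors with exactly one positive entry.
\end{itemize}
Translating by $\W$, we may assume that $\omega\in\Sigma$.

Let $K$ and $K_0$ be the pointwise stabilizers of the lines $V_\mu$ for $\mu\in\Sigma$ and for $\mu\in\A$, respectively. The group $H_{(V_\omega)}$ is $E$-linear, so fixing each further line costs at most one base point. Together with \eqref{gallery} this gives
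$$d+b(K_0)\le b(H_{(V_\omega)})\le|\Sigma|-1+b(K).$$
So it suffices to show that $b(K)\le b(K_0)+1$.

No half-apartment contains $\Sigma$, so its convex hull in the building is the whole apartment. Hence $K$ acts on $\A$. No reflection in $\W$ fixes $\Sigma$ pointwise, so the induced group $\Gamma$ embeds in the group of diagram automorphisms. It is trivial if $\Sigma$ spans, and has order at most $2$ otherwise.

If $\Gamma=1$, then $K$ acts by scalars on each $V_\mu$. The claim is clear if at most one of these actions is non-trivial, and follows from Lemma~\ref{split} otherwise.

Let $|\Gamma|=2$. For a unit vector $x$ we have $\sum_{\mu\in\A}(\mu,x)^2=|\A|\,|\omega|^2/\ell>2|\omega|^2$. So more than two points of $\A$ lie outside any hyperplane, and $\Gamma$ has at least two non-trivial orbits. Apply Lemma~\ref{split} to the spans of the orbits of lines.
\end{proof}

\begin{lemma}\label{simplex}
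Proposition~\ref{lie} holds if $\ell\ge2$ and $\A$ is a simplex.
\end{lemma}
\begin{proof}
We are in the situation of (R4) with $m\ge3$, and must show that $D=1$. Let $e_1,\dots,e_m$ be a basis of the natural module, and let $w_i\ne0$ lie on the extremal line of $e_i$.

Suppose that $D\ge3$. Choose the $w_i$ so that $v=\sum w_i$ is fixed by the $3$-cycle $c=(e_1\,e_2\,e_3)\in S$. The contractions of $v$ in its first tensor factor span a space whose only pure tensors are the multiples of the $e_i^{\otimes(D-1)}$. So $H_v$ permutes the lines $Ew_i$. By (R2) it preserves their sum and the complement given by the non-extremal weights. The element $c$ is non-trivial on both, since it moves the non-extremal weight $\lambda-p^j\alpha_1$ from (R3). Hence $b(H_v)=1$ and $b(H)=2$. But $b(H)\ge d+1=m$ by \eqref{gallery}.

Suppose that $D=2$. Put $U_1=\langle e_1,e_2\rangle$ and $U_2=\langle e_3,\dots,e_m\rangle$. Let $R\le\SL(U_1)$ be $\SL_2(2)$ if $p=2$, and be generated by $e_1\mapsto e_2\mapsto-e_1$ if $p$ is odd. The sum $v$ of the $R$-orbit of $w_1$ is a tensor of rank two with support $U_1$. Let $K$ be the pointwise stabilizer of $v$ and of the extremal lines of the points of $U_2$. Then $K$ stabilizes $U_1$ and $U_2$, so it preserves the corresponding decomposition (R2). Its subgroup $R$ is non-trivial on both summands, so $b(K)=1$. But an involution of $R$ fixes $w_1$, while $R$ does not.
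\end{proof}

\begin{lemma}\label{eigen}
Let $K\le H^\lin$ be closed, with $b(K)\ge2$. Let $Z$ be a group of diagonal automorphisms of $S$ normalized by $K$. Suppose that $K$ acts non-trivially on an invariant subspace $A\le V$ which lies in a single eigenspace of $Z$ on $\bar V$. Then $K$ acts trivially on all other eigenspaces.
\end{lemma}
\begin{proof}
Each element of $Z$ is induced by a diagonal map on $\bar V$, unique up to a scalar. So $K$ and $\mathrm{Gal}(\bar\F_p/E)$ permute the eigenspaces, and both fix the one containing $A$. That eigenspace and the sum of the others therefore come from a $K$-invariant decomposition of $V$. Apply Lemma~\ref{split}.
\end{proof}

\begin{lemma}\label{cross}
Proposition~\ref{lie} holds if $\ell\ge2$ and $\A$ is a cross-polytope.
\end{lemma}
\begin{proof}
Up to isomorphisms and graph automorphisms, there are two possibilities. Either $S$ is of symplectic, orthogonal or unitary type and $P_J$ is the stabilizer of a singular point, or $S$ has type $\SU_5(q)$ and $P_J$ is the stabilizer of a totally isotropic line.

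Let $K$ be the pointwise stabilizer of $V_\omega+V_{-\omega}$. It normalizes the Levi subgroup $L$ of $P_J$ and contains its root subgroups. These have different fixed spaces, so $b(K)\ge2$. Let $Z$ be the group of rational points of the centre of the corresponding Levi subgroup of the adjoint algebraic group, and let $s\in\W$ be the simple reflection outside $J$.

The $L$-orbit of $V_{\omega s}$ corresponds to the points of the polar space collinear with both $\omega$ and $-\omega$. Its span is $K$-invariant and lies in one eigenspace of $Z$. A weight $\lambda-p^j\alpha_i$ from (R3) is moved by the longest element of $\W_J$, which has a representative in $K$. By Lemma~\ref{eigen}, this weight agrees with $\lambda s$ on $Z$.

In the symplectic and orthogonal cases, $\lambda=a\omega_1$, $\lambda s=\lambda-a\alpha_1$, and $\alpha_1$ maps $Z$ onto $\F_q^*$. So $q-1$ divides $a-p^j$, and $a=p^j$.

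For isotropic points of $\SU_n(q)$ we have $\lambda=a\omega_1+a'\omega_{n-1}$, say with $a\neq0$. Here $\alpha_1$ maps $Z$ onto $\F_{q^2}^*$, and $\alpha_{n-1}=\alpha_1^q$ on $Z$. So $q^2-1$ divides $a+qa'-p^j$, whence $a=p^j$ and $a'=0$. In both cases $V$ is the natural module.

In the last case $\lambda=a\omega_2+a'\omega_3$ and $\lambda s=\lambda-(a+a')(\alpha_2+\alpha_3)$. Then $q^2-1$ divides $(a+a')(q+1)-p^j$, which is absurd.
\end{proof}

\begin{lemma}
Proposition~\ref{lie} holds if $\ell=1$.
\end{lemma}
\begin{proof}
Here $S$ has type $\SU_3(q)$, $\Sz(q)$ or ${}^2G_2(q)$, with $q$ large. Let $P^-$ be opposite to $P$, and put $L=\langle\Phi(P),\Phi(P^-)\rangle$. Then $L=\SU_2(q)$ in the unitary case, and $L=S$ otherwise.

Suppose first that $C_V(L)\ne0$, so that $S$ is unitary and $\lambda=a\omega_1+a'\omega_2$, say with $a\ne0$. The closure $K$ of $L$ has $b(K)\ge2$. The maximal subgroup $N_S(L)$ normalizes $K\cap S$, so $K\cap S\le N_S(L)$, and $K$ normalizes $L$. Apply Lemma~\ref{eigen} to the centralizer $Z\cong C_{q+1}$ of $L$ in $\mathrm{PGU}_3(q)$ and to the span of the $L$-orbit of $C_V(P)$. Since $\alpha_1$ is faithful on $Z$, the group $L$ fixes the vectors of weight $\lambda-p^j\alpha_1$. This weight is therefore orthogonal to $\alpha_1+\alpha_2$, so $a+a'=p^j$. As $a\ge p^j$, the module $V$ is natural.

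Now suppose that $C_V(L)=0$. Let $K$ be the closure of $P$, and $K'$ the pointwise stabilizer of $C_V(P)+C_V(P^-)$. Then $b(K)=b(K')+1\ge2$. Put $B=\{v\mid[v,P]\le C_V(P)\}$, and define $B^-$ similarly. A Cartan subgroup is irreducible on $P/\Phi(P)$, so $C_P(B)=\Phi(P)$. Hence $B\cap B^-=0$.

The automorphisms of $S$ normalizing $P$ and $P^-$ act faithfully on $P/\Phi(P)$, so $K'$ is faithful on $B$ and on $B^-$. By Lemma~\ref{split}, $b(K')=1$ and $b(K)=2$. It follows from Lemma~\ref{basic} that all non-identity elements of $\Phi(P)$ have the same fixed space $C\ge B$, and that all vectors of $C\setminus C_V(P)$ have the same stabilizer in $K$. Thus
\begin{equation}\label{rk1}
C_C(u)=C_V(P)\quad\text{for all }u\in P\setminus\Phi(P).
\end{equation}

In the unitary case, \eqref{rk1} shows that $v\mapsto[v,u]$ embeds $B/C_V(P)$ in a line. By (R3), $V$ is a symmetric power of the natural module. But then $C_V(L)\ne0$.

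In the Suzuki case, $C$ is the fixed space of an involution, so $\dim_EV\le2\dim_EC$. Also $u^2$ is trivial on $C$, so $\dim_EC\le2$ by \eqref{rk1}. Thus $V$ is the $4$-dimensional module. The Cartan subgroup has odd order and acts on $C_V(P)$ and $C_V(P^-)$ by inverse faithful characters. This forces $K'=1$, a contradiction.

In the Ree case, let $\alpha,\beta$ be the short and long simple roots of $G_2$. The group $Z(P)$ involves the roots $2\alpha+\beta$ and $3\alpha+2\beta$. The elements of $\Phi(P)\setminus Z(P)$ also involve both $\alpha+\beta$ and $3\alpha+\beta$. Some conjugate of $\lambda$ under the Weyl group of $G_2$ is non-negative on the first two roots and negative on exactly one of the last two. A vector of this weight is fixed by $Z(P)$ but not by $\Phi(P)$, a contradiction.
\end{proof}

This proves Proposition~\ref{lie}.

\subsection{Components of type $\SL_2(q)$}

\begin{prop}\label{sl2}
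Let $H$ be IBIS, with a component $S$ of type $\SL_2(q)$, where $q$ is a large power of $p$. Suppose that $H$ is primitive, or that $S\trianglelefteq H$ and $V$ is the sum of two natural modules for $S$. Then one of {\rm(e)}, {\rm(f)}, {\rm(h)}, {\rm(i)} holds.
\end{prop}

Write $V=U\otimes_EW$, where $U$ is an irreducible $S$-module, $E=\End_S(U)$ and $k=\dim_EW$. Let $N=\langle x,y\rangle$ be the natural module and $P$ the stabilizer of $x$ in $S$.

\begin{lemma}
If $U$ has more than one Steinberg factor, then $V$ is the natural module for $S\cong\Omega_4^-(\sqrt q)$.
\end{lemma}
\begin{proof}
By (R3), each element of $P$ fixes more than $C_V(P)$. So the closure $K$ of $P$ has $b(K)\ge2$. Hence $V=U$ and $b(H)\ge3$. Let $D$ be as in (R4).

Suppose that $D\ge3$. Then any four extremal lines are independent. Let $w$ and $w^-$ span $C_V(P)$ and $C_V(P^-)$, and put $v=w+w^-$. The group $H_v$ permutes these two lines, so it preserves
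$$V=(Ew+Ew^-)\oplus V_0,\qquad V_0=[V,P]\cap[V,P^-].$$
It is non-trivial on the first summand, since otherwise $H_v<H_w$. An element of $H_v$ that is trivial on $V_0$ moves each vector by an element of $Ew+Ew^-$. By independence it fixes all other extremal lines, so it is the identity. Lemma~\ref{split} now gives $b(H)=2$, a contradiction.

So $\bar V$ is a twist of $N\otimes N^\sigma$ for a field automorphism $\sigma\ne1$. If $\sigma^2\ne1$, then $E=\F_q$ and $K$ consists of maps $g\otimes g^\sigma$ with $xg=x$. The vector $(x+y)\otimes y$ has trivial stabilizer in $K$, contrary to $b(K)\ge2$. Hence $\sigma^2=1$.
\end{proof}

We may now assume that $E=\F_q$ and that $U$ is the space of forms of degree $j<p$ in $x$ and $y$. Suppose that $S$ has a conjugate $S_2\ne S$. The product of Sylow $p$-subgroups of $S$ and $S_2$ fixes less than $P$ does, so $SS_2$ is irreducible by Lemma~\ref{irr}. Then $W$ is a twist of $U$. If $j=1$, this gives $\Omega_4^+(q)\trianglelefteq H$.

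\begin{lemma}
Either $j=1$, or $j=2$ and $k=1$.
\end{lemma}
\begin{proof}
Let $0\ne w\in W$, chosen on an extremal line if $S$ is not normal. If $f\in U$ is not on an extremal line, then the stabilizer of $E(f\otimes w)$ normalizes $S$.

Let $j\ge3$. Take $f=y^{j-2}(x^2-\delta y^2)$ with $\delta$ a non-square, and put $v=f\otimes w$. The only rational linear factor of $f$ is $y$, so $H_v$ stabilizes $E(y^j\otimes w)$. A linear element of $H_v$ acts projectively as $x\mapsto\pm x$, $y\mapsto y$, and so fixes $y^j\otimes w$. By Lemma~\ref{h90}, $H_v$ contains a Sylow $p$-subgroup of $S$, which is false.

Let $j=2$ and $k\ge2$, and view $U$ as an orthogonal space. For non-singular $f$, the pointwise stabilizer $K$ of $E(f\otimes w)$ preserves $f\otimes W$ and $f^\perp\otimes W$. It contains the non-trivial group $\Omega(f^\perp)$, whose fixed space is $f\otimes W$. By Lemmas~\ref{split} and~\ref{basic}(3), $K$ is trivial on $f\otimes W$. In particular $S$ is normal, and so $w$ was arbitrary. Writing the elements of $H^\lin$ as $g\otimes c$ with $g\in\SO_3(q)$, we have shown that $c=1$ whenever $g$ fixes a non-singular vector and $c$ fixes a non-zero vector.

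Take $v=x^2\otimes w_1+xy\otimes w_2$, with $w_1,w_2$ independent. Then $H_v$ stabilizes $\langle x^2,xy\rangle=(x^2)^\perp$, and hence the line $E(x^2\otimes w_2)$. If $g\otimes c$ fixes $v$, then $g$ is trivial on $(x^2)^\perp/Ex^2$, so $c$ fixes $w_2$. If $g$ is semisimple, it fixes a non-singular vector. If $g$ is unipotent, then $g\in S$ and $1\otimes c\in H$. In either case $c=1$, and then $g=1$. So $H_v^\lin=1$, and Lemma~\ref{h90} gives a contradiction as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sl2}]
By Proposition~\ref{classical} and the preceding lemmas, we may assume that $S\trianglelefteq H$, $U=N$ and $k\ge2$. By Lemma~\ref{irr}, the closure of $P$ has base size $1$. Its fixed space is $x\otimes W$. Let $C\le\GL(W)$ be the group induced on $x\otimes W$ by its stabilizer in $H^\lin$. Then $E^*\le C$, and every element of $H^\lin$ has the form $g\otimes c$ with $g\in\GL_2(q)$ and $c\in C$.

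\smallskip
\emph{Case 1: $C_w\ne1$ for some $w\ne0$.} Let $K$ be the pointwise stabilizer of $E(x\otimes w)$, and put $W_0=C_W(C_w)$. Then $b(K)\ge2$. For $w'\notin Ew$, the group $K_{y\otimes w'}$ acts faithfully on both $x\otimes W$ and $y\otimes W$. So $b(K)=2$. For $w'\notin W_0$, the group $K_{x\otimes w'}$ has base size $1$ and contains $P$. Hence $C_w$ is semiregular on $W\setminus W_0$.

For independent $w_1,w_2$, some non-identity $g\otimes c\in K$ fixes $x\otimes w_1+y\otimes w_2$. We may assume that $xg=x$, so that $c\in C_w$. Then $c\ne1$, the vector $w_2$ is an eigenvector of $c$, and $w_1c\equiv w_1$ modulo $w_2$. So every plane meets $W_0$, and $W_0$ is a hyperplane. The same argument applies with any non-zero vector of $W_0$ in place of $w$. Thus distinct $H$-images of $W_0$ meet trivially, and irreducibility forces $k=2$.

Now $C_w$ acts on the $q$ points other than $Ew$ as a subgroup of $\mathrm{AGL}_1(q)$, and every point has a non-trivial stabilizer. So $C_w$ contains all transvections with axis $Ew$. By irreducibility $\SL_2(q)\le C$. Taking commutators gives $\Omega_4^+(q)\trianglelefteq H$, and Proposition~\ref{classical} applies.

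\smallskip
\emph{Case 2: $C$ is semiregular on $W\setminus\{0\}$.} Then no non-scalar element of $C$ has an eigenvalue in $E$. Let $v$ be a tensor of rank two. We claim that $H_v^\lin\ne1$. Otherwise, by the Lang--Steinberg theorem, $H_v$ acts on the projective line of $N$ as a conjugate of a group of field automorphisms. So it fixes a point $Ex'$. It then stabilizes $E(x'\otimes w')$, where $w'$ is determined by the image of $v$ in $(N/Ex')\otimes W$. Lemma~\ref{h90} gives a contradiction. In particular, every plane of $W$ is stabilized by a non-scalar element of $C$.

Suppose that $k=2$. Identify $V$ with $\End_E(N)$ so that $v=1$. The non-identity elements of the closed subgroup $H_v^\lin$ act as conjugation by irreducible matrices, so none of them fixes a non-zero nilpotent matrix. Hence $b(H_v^\lin)=1$, and the components $c$ of these elements span a field $F\le\End_E(W)$ of order $q^2$. The group $\GL_2(q)\otimes1$ normalizes $H^\lin$ and is transitive on tensors of rank two. So $F$ does not depend on $v$, and $H$ normalizes $F$.

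Thus $V=F^2$ and $S=\SU_2(q)$, and the isotropic vectors are the pure tensors. The non-identity elements of $H_v^\lin$ lie in $\GU_2(q)\setminus\SU_2(q)$, and every $F$-line is a flat. We have $H\le(\GL_2(q)F^*)\mathrm{Aut}(F)$. If $\theta$ generates $F^*$, then $\theta^{p^i-1}\in E$ only when $\theta^{p^i}=\theta$. It follows that $(x,\theta y)$ is a base. So $b(H)=2$ and $H_u=H_{(Fu)}$ for all $u\ne0$, which gives (h).

Finally suppose that $k\ge3$, so that $H$ is primitive. Let $F\supseteq E$ be a maximal subfield of $\End(V)$ normalized by $H$. It commutes with $S$, so it acts on $W$. Let $C_0$ be the $F$-linear part of $C$, and $Z=C_0\cap F^*$. By primitivity, every $H$-invariant abelian subgroup of $C_0$ lies in $Z$. By the structure of Frobenius complements \cite{Pas}, the generalized Fitting subgroup of $C_0$ is then $Z$, $Z\circ Q_8$ or $Z\circ\SL_2(5)$. So $|C_0:Z|\le120$.

Fix $w\ne0$. Each of the $(q^{k-1}-1)/(q-1)$ planes through $w$ is $\langle w,wc\rangle$, where $c$ generates a subgroup of $C/E^*$ of prime order $s$. Here $s$ divides $q+1$, and different planes give different subgroups. Only $O(\log q)$ such subgroups lie in $C_0/E^*$.

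Suppose that $c\notin C_0$. If $s$ were odd, we could rescale $c$ to have order $s$, and $c$ would have fixed vectors by Hilbert's Theorem 90. So $s=2$, the degree $[F:E]$ is even, and $k\ge4$. Each coset of $Z/E^*$ outside $C_0/E^*$ contains at most $\sqrt{|F|}+1$ involutions. If $\dim_FW=1$, this gives at most $q^{k/2}+1$ subgroups. Otherwise it gives at most $120(q^{k/4}+1)$. In all cases there are fewer subgroups than planes, a contradiction.
\end{proof}

\subsection{The other primitive linear groups}

\begin{prop}\label{small}
Let $H$ be primitive and IBIS. If its components of Lie type in characteristic $p$ have bounded order, then {\rm(a)} or {\rm(b)} holds.
\end{prop}
\begin{proof}
Let $F$ be a maximal subfield of $\End(V)$ normalized by $H$. Put $Q=|F|$, $n=\dim_FV$, $H_0=H\cap\GL_F(V)$ and $Z=H_0\cap F^*$. Every abelian subgroup of $H_0$ that is normal in $H$ lies in $Z$. If $n=1$, then each $H_v$ with $v\neq0$ acts as a group of field automorphisms. As in Proposition~\ref{classical}, it is trivial or has prime order, and so (a) or (b) holds. Let $n\ge2$.

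We claim that a component $S$ with $S/Z(S)\cong\Alt(m)$ has $m=O(\log n)$. Put $t=\lfloor(m-2)/5\rfloor$, and suppose that $m$ is large and $t\ge2\log_2n$. Let $c_1,\dots,c_t\in S$ be odd-order lifts of disjoint $3$-cycles, or of $5$-cycles if $p=3$. They can be permuted, and inverted independently, in $S$. At most $n$ characters of $\langle c_1,\dots,c_t\rangle$ occur in $V$, so each is non-trivial on at most $\log_2n$ of the $c_i$. Hence $Y_i=C_V(c_1,\dots,c_i)\ne0$ for $i\le t/2$.

Suppose that $Y_i=Y_{i+1}$ for some $i$ with $1\le i\le t/2-1$. The alternating group on the points fixed by $c_1,\dots,c_i$ stabilizes $Y_i$ and contains $c_{i+1}$, so it is trivial on $Y_i$. Comparing dimensions gives $Y_i=C_V(c_{i+1},\dots,c_{2i})$, so a second alternating group is trivial on $Y_i$. These two groups generate $S$, which is impossible.

Thus $b(H)\ge t/2-1$, and $S$ is irreducible by Lemma~\ref{irr}. Therefore $|H|\le m!\,|V|^2$ and $|V|\ge2^{m-2}$. By \cite{HLM}, every primitive permutation group $G$ satisfies $b(G)\le2\log|G|/\log|\Omega|+24$. This gives $b(H)=O(\log m)$, a contradiction, and the claim follows.

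The group $H_0$ has at most $\log_2n$ components. By the claim and the Landazuri--Seitz bounds \cite[Section 5.3]{KL}, each has an automorphism group of order $\exp O(\log^2n)$. The Fitting subgroup is a central product of $Z$ and groups of symplectic type, and has order at most $n^2$ modulo $Z$. Since $H_0/Z$ acts faithfully on the generalized Fitting subgroup,
$$h:=|H_0:Z|\le\exp O(\log^3n).$$

Let $g\in H_0\setminus Z$ have an eigenspace of codimension $\nu$. The normal subgroup $\langle g^H\rangle Z$ is generated by $Z$ and at most $\log_2h$ conjugates of $g$. If $\nu\log_2h<n$, this subgroup has an eigenvector. It is then diagonalizable and abelian, which is impossible. So $\nu\ge\nu_0:=\max(1,n/\log_2(2h))$.

An element of prime order $s$ outside $H_0$ fixes $Q^{n/s}$ vectors, and each coset of $Z$ contains at most $2Q^{1-1/s}$ such elements. So the proportion of vectors with non-trivial stabilizer is at most
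$$h\bigl(nQ^{-\nu_0}+2Q^{-(n-1)/2}\log_2Q\bigr).$$
This tends to $0$ as $|V|\to\infty$. Hence $b(H)\le1$, and (a) holds.
\end{proof}

\subsection{Imprimitive linear groups}

\begin{prop}\label{imprim}
If $H$ is imprimitive and IBIS, then one of {\rm(a)}, {\rm(c)}, {\rm(d)}, {\rm(h)}, {\rm(i)} holds.
\end{prop}
\begin{proof}
Assume that $b(H)\ge2$. Let $H$ permute the summands of $V=W_1\oplus\dots\oplus W_k$, $k\ge2$, with kernel $H_0$. Put $Q=|W_1|$ and $\Delta=\bigcup W_i\setminus\{0\}$. If $w,w'\in\Delta$ lie in different summands, then $H_{w+w'}$ permutes $\{w,w'\}$. By Lemma~\ref{basic}(2), either $H_w=H_{w'}$, or some element interchanges $w$ and $w'$. We call such an element a \emph{swap}. The vectors of $\Delta$ cannot all have the same stabilizer, so swaps exist.

\smallskip
\emph{Step 1: $H$ is transitive on $\Delta$} (compare \cite{LM}). Otherwise let $O$ be an orbit. For $i\ne j$, all vectors of $O\cap W_i$ and $(\Delta\setminus O)\cap W_j$ have the same stabilizer. A space is not the union of two proper subspaces, so one of these stabilizers fixes $W_1$ pointwise. By Lemma~\ref{basic}(2), all non-zero vectors of $W_1$ have the same stabilizer. The same then holds for each $W_i$, and hence for $\Delta$, a contradiction.

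\smallskip
\emph{Step 2: $b(H)=2$.} Suppose that $b(H)\ge3$, and let $g$ swap $w_1\in W_1$ and $w_2\in W_2$. By Lemma~\ref{split}, $H_{w_1+w_2}$ is trivial on the other summands. Likewise each $H_w$, $w\in\Delta$, is trivial either on the summand containing $w$ or on all the others. If $k\ge3$, then $g$ fixes $W_3$ pointwise, so the first alternative holds. For every $k$ it follows that $H_{w_1}\cap H_{w_2}=1$, a contradiction.

\smallskip
Call the spaces $C_V(H_v)$, $v\ne0$, \emph{atoms}. The fixed space of a non-identity element is zero or an atom, and distinct atoms meet trivially. By irreducibility each atom has at most $Q^{k/2}$ vectors. If $H_w\ne H_{w'}$, then the swap of $w$ and $w'$ is a unique involution, and it generates $H_{w+w'}$. Lemma~\ref{large} gives $Q^k<|H|^2\le|\Delta|^4$. So $k\le4$ and $Q$ is large.

\smallskip
\emph{Step 3: $k\ne4$.} Consider a vector with four non-zero components. It is fixed by an element of prime order, which has a cycle of length at most $2$ on the summands. So its atom contains a vector with one or two non-zero components. At most $4Q$ atoms meet $\Delta$. Any other such atom is the fixed space of a swap, and contains at least $Q-1$ vectors with two non-zero components. So there are at most $6Q$ of these. Thus $(Q-1)^4\le10Q^3$, which is false.

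\smallskip
\emph{Step 4: if $k=3$, then {\rm(d)} holds.} Since $|H|>Q^{3/2}$, we have $H_w\cap H_0\ne1$ for $w\in\Delta$. Let $g$ be a swap interchanging $W_1$ and $W_2$. If $g$ fixed a non-zero $w\in W_3$, then $H_w\cap H_0$ would fix every vector $u+ug$, $u\in W_1$. It would then fix $W_1\oplus W_2$ pointwise, and this space is too big to lie in an atom. So $p$ is odd and $g=-1$ on $W_3$.

The atom of a vector of $W_1$ cannot contain $W_2$, since by Step~1 it would then contain $W_1$ as well. So there are at least two such swaps. Their product is a non-identity element of $H_0$ that is trivial on $W_3$. It follows that each $W_i$ is an atom, and that the group $L$ induced on $W_1$ is regular on its non-zero vectors.

Identifying the summands by means of swaps, we have $H\le L\wr\Sym(3)$. Products of swaps give $(a,a^{-1},1)$ and $(b,1,b^{-1})$ for all $a,b\in L$. Their commutator is trivial on two summands, so it is the identity. Thus $L$ is abelian, $W_1=\F_q$ and $L=\F_q^*$. The swaps generate the monomial matrices of determinant $1$. Any larger group would contain a non-identity matrix $\mathrm{diag}(a,1,1)$, so (d) holds.

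\smallskip
\emph{Step 5: $k=2$.} Fix a non-zero $w\in W_1$ and put $K=H_w$. Suppose first that $K$ is trivial on $W_1$. Then both summands are atoms, and the group $L$ induced on $W_1$ is regular on its non-zero vectors. The swaps are all the elements $(a,a^{-1})(1\,2)$ of $L\wr\Sym(2)$. Hence (c) holds, with $D=\{a\mid(1,a)\in H\}\cong K$.

Otherwise $H_0$ is faithful on $W_1$. It is transitive on the non-zero vectors, with a base of size $2$, so $|H_0|<Q^2$. By Hering's theorem \cite[Appendix 1]{Lie}, either $H_0\le\GaL_1(Q)$, or $H_0$ has a normal subgroup $\SL_a(q)$, $\Sp_a(q)$ or $G_2(q)$ acting naturally. In the second case the bound on $|H_0|$ leaves only $\SL_2(q)$, and Proposition~\ref{sl2} applies.

So let $H_0\le\GaL_1(Q)$, and put $Q=p^f$ and $C=H_0\cap\GL_1(Q)$. We have $|H_0:C|\le f$ and $|C|\ge(Q-1)/f$. For $g\in H$, the group $C\cap C^g$ is therefore too big to lie in a proper subfield. It is centralized by $C^g$, so $C^g=C$. By Hilbert's Theorem 90, $K$ fixes $Q^{1/|K|}$ vectors of $W_2$. The involutions outside $H_0$ are the swaps of $w$ with the other vectors of $W_2$. Their number is $t=Q-Q^{1/|K|}$, and they lie in at most $f$ cosets of $C$.

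If $g$ is such an involution, then $Cg$ contains $|C_g|$ involutions, where $C_g$ is the subgroup of $C$ inverted by $g$. Choose $g$ with $|C_g|\ge t/f\ge Q/2f$. For an involution $g'$ in another coset, $gg'\in H_0\setminus C$ centralizes $C_g\cap C_{g'}$. So this intersection lies in a proper subfield, and $|C_{g'}|\le2f\sqrt Q$. Hence $|C_g|\ge t-2f^2\sqrt Q>Q/2$. Since $|C_g|$ divides $Q-1$, we get $|C_g|=Q-1>t$, a contradiction.
\end{proof}

\section{Almost simple type}

In this section $G$ is an almost simple primitive group whose socle $S$ is a large group of Lie type in characteristic $p$, and $M=G_\omega$. If $G$ is IBIS, then $b(G)\ge3$ by \cite{LMM}.

We use the following results of Mastrogiacomo and Spiga \cite[Theorems 1.2 and 1.3]{MS}. An IBIS group $G$ appears in Theorem~\ref{main}(3) or (4) if $S$ is classical and $b(G)\ge5$, or if $S\neq\PSL_2(q)$ and the action is a subspace action. If $S$ is exceptional and $G$ is IBIS, then $b(G)\le5$. So we may exclude the subspace actions with $S\ne\PSL_2(q)$, and assume that $b(G)\le4$ for classical $S$ and $b(G)\le5$ for exceptional $S$.

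\subsection{Parabolic and low-dimensional actions}

\begin{lemma}\label{parab}
If $M$ is parabolic, then $G$ is IBIS if and only if it is as in Theorem~\ref{main}{\rm(5)} or {\rm(7)}.
\end{lemma}
\begin{proof}
Since subspace actions have been excluded, the rank is bounded and $q$ is large.

Let $\ell\ge2$. The pointwise stabilizer $K$ of $\A$ normalizes every root subgroup and contains a Cartan subgroup $T$. Take distinct roots $\alpha,\beta$ that are negative on $\omega$, and non-identity elements $u\in X_\alpha$ and $u'\in X_\beta$. The stabilizers in $K$ of $\omega u$, $\omega u'$ and $\omega uu'$ are $C_K(u)$, $C_K(u')$ and their intersection. If $G$ were IBIS, Lemma~\ref{basic}(2) would give $C_K(u)=C_K(u')$. But some element of $T$ centralizes $u$ and not $u'$.

If $S=\PSL_2(q)$, then all three-point stabilizers are conjugate in $\mathrm P\GaL_2(q)$ to one group of field automorphisms. This group is IBIS exactly when it is trivial or has prime order.

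If $S$ is a Suzuki or Ree group, then a two-point stabilizer $K$ acts on the remaining points as it acts on a Sylow $p$-subgroup $P$. In the usual coordinates, an element of $P$ with first coordinate $1$ and second coordinate generating $\F_q$ has trivial centralizer in $K$. So $b(G)=3$, and $G$ is IBIS if and only if $K$ is semiregular on $P\setminus\{1\}$. This holds for $\Sz(q)$. It fails if $G$ contains field automorphisms. It also fails for ${}^2G_2(q)$, where the involution of the Cartan subgroup centralizes $q$ elements of $P$.
\end{proof}

\begin{lemma}\label{low}
Suppose that $S=\Omega_3(q)$, $\Omega_4^-(q)$ or $\Omega_5(q)$ acts on non-singular points, with $q$ odd in odd dimension. Alternatively, suppose that $S=\Sp_2(q)$, with $q$ even, acts on the cosets of $\mathrm O_2^\pm(q)$. Then $G$ is IBIS if and only if it is as in Theorem~\ref{main}{\rm(4)} or {\rm(6)}.
\end{lemma}
\begin{proof}
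Write $Q$ for the quadratic form and $B$ for its polarization. Suppose that $q$ is odd. Take orthogonal vectors $u,u'$ with $Q(u)=Q(u')$ and $\langle u\rangle\in\Omega$. Choose $v=au+bu'$ with $Q(v)=Q(u)$ such that $a^2$ generates the field $\F_q$. The stabilizer of $\langle u\rangle$ and $\langle v\rangle$ is linear and acts by scalars on $\langle u,u'\rangle$, so it fixes $\langle u'\rangle$.

Let $w\perp u,u'$ be non-singular. The product of reflections $r_{u'}r_w$ fixes $\langle u\rangle$ and $\langle u'\rangle$ and moves $\langle v\rangle$. It lies in $G$ for a suitable $w$, unless the dimension is $3$ and $G\cap\SO_3(q)=S$. This contradicts Lemma~\ref{basic}(2). In the excepted case take $Q(u')/Q(u)$ to be a non-square instead. Then $r_ur_{u'}\notin S$, and $\langle u\rangle,\langle v\rangle$ form a base of size $2$.

Next let $S=\Omega_4^-(q)$ with $q$ even, and identify $\Omega$ with $\{v\mid Q(v)=1\}$. The group $S$ is IBIS, since its action on vectors is IBIS by Proposition~\ref{classical}. Suppose that $G$ is not linear, and take $u,v\in\Omega$ with $B(u,v)=1$. By Witt's theorem $G_{u,v}$ is not linear. Choose $v'\in\Omega\cap\langle u,v\rangle$ such that $B(u,v')$ generates $\F_q$. Then $G_{u,v'}<G_{u,v}$, so $G$ is not IBIS. If $G=\mathrm O_4^-(q)$, then a basis of a degenerate hyperplane is a base of size $3$, while a basis of the axis of a reflection extends to an irredundant base of size $4$.

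Finally let $S=\Sp_2(q)$ with $q=2^f$, acting on the quadratic forms of one type. The points other than $Q$ are the forms $Q+B(\cdot,v)^2$, where $v\ne0$ and $c=Q(v)$ has trace $0$ over $\F_2$. If $c\ne0$, the two-point stabilizer has order $2|(G/S)_c|$ and contains the reflection in $v$. The value $c=0$ occurs only for plus type, and gives order $|G:S|$.

Some multiple of each non-singular $v$ has a value $c$ of trace $0$ that generates $\F_q$. So every reflection generates a two-point stabilizer. By Lemma~\ref{basic}(2), an IBIS group must have $(G/S)_c=1$ for all non-zero $c$ of trace $0$. A subfield of prime index $s$ contains such a $c$ unless $s$ is odd and the subfield is $\F_2$. Hence $G=S$, or $f$ is an odd prime and $G=\mathrm P\GaL_2(q)$. In these cases all two-point stabilizers have prime order, so that $G$ is IBIS, except that $b(S)=2$ for plus type.
\end{proof}

\subsection{The remaining actions}
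From now on $G$ is IBIS and its action is none of those considered above. We derive a contradiction.

By Lemma~\ref{large}, $|M\cap S|\ge|S|^{1/3-o(1)}$ as $|S|\to\infty$. The maximal subgroups of this size are read off from Aschbacher's theorem, from \cite{KL,BHR}, and from the subgroup structure of the exceptional groups, as in Alavi and Burness \cite{AB}. The term $o(1)$ only adds families for which the exponent tends to $1/3$.

For unbounded rank, $M$ stabilizes a form, a decomposition into at most three summands, or a subfield or extension field of degree at most $3$. For bounded rank, $M$ is a subfield or twisted subgroup of degree at most $3$, or it normalizes a connected reductive subgroup $\bar M$ of the algebraic group $\bar S$ with $3\dim\bar M\ge\dim\bar S$. In every case the perfect residual $M^*$ of $M$ is a product of at most four components of Lie type in characteristic $p$.

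For such a component $L$, let $d(L)$ be the least of its numbers $d_J$. It equals $1$ in rank one, $2$ for Weyl type $A_2$, and $3$ for Weyl types $A_3$ and $B_2$. In all other cases it is at least $4$.

\begin{lemma}\label{chain}
A Sylow $p$-subgroup of $M^*$ fixes at least two points, but $M^*$ fixes only $\omega$. If $L$ is a component of largest order, then $b(G)\ge d(L)+2$.
\end{lemma}
\begin{proof}
As $M$ is not parabolic, Tits' lemma \cite[Section 2.6]{GLS} shows that a Sylow $p$-subgroup $R$ of $M\cap S$ is not Sylow in $S$. So $N_S(R)\not\le M$, and $R$ fixes a point $\omega'\ne\omega$. (The same observation is used in \cite{BGLPS}.)

Let $N$ be the product of the components with the same simple quotient as $L$. It is the only subgroup of $M$ of its isomorphism type, and $N_G(N)=M$. So $N$ fixes no second point, and we may assume that $L$ moves $\omega'$. By Tits' lemma, $O^{p'}(P_J)\le L_{\omega'}\le P_J$ for a proper parabolic subgroup $P_J$ of $L$. By \eqref{gallery}, the sequence $(\omega,\omega')$ can be extended irredundantly by $d_J$ points of the orbit $\omega'L$.
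\end{proof}

Thus $d(L)\le2$ if $S$ is classical, and $d(L)\le3$ if $S$ is exceptional. This leaves the subgroups in Table~\ref{tab}, together with the following subfield and twisted subgroups.
\begin{itemize}
\item Degree $2$: $\PSL_3^\pm(q^{1/2})<\PSL_3(q)$, $\Sz(q)<\Sp_4(q)$ and ${}^2G_2(q)<G_2(q)$.
\item Degree $3$: subfield subgroups of $\PSL_2(q)$, $\PSL_3^\pm(q)$, $\Sz(q)$ and ${}^2G_2(q)$.
\end{itemize}
In particular $q$ is large.

\begin{table}[ht]\small
\begin{tabular}{rlllrl}\hline
&$S$&$\bar M$&$I$&$\dim\bar M$&$(c,\delta)$\\\hline
1&$\PSL_3^\pm(q)$, $p\ne2$&$A_1$&$5$&3&none\\
2&$\PSL_4^\pm(q)$, $p\ne2$&$A_1^2$&$3\otimes3$&6&$(3,3)$\\
3&$\PSL_4^\pm(q)$&$A_1^2T_1$&$2\otimes4$&7&$(2,3)$\\
4&$\PSp_4(q)$, $p\ne2$&$A_1T_1$&$2\otimes3$&4&$(2,2)$\\
5&$\PSL_6^\pm(q)$&$A_2^2T_1$&$3\otimes3$ and its dual&17&$(6,8),(8,9)$\\
6&$\PSp_6(q)$, $p\ne2$&$A_2T_1$&$\Sym^2(3)$ and its dual&9&$(4,4)$\\
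7&$\PSp_6(q)$&$A_1^3$&three summands $2\otimes2$&9&$(4,2)$\\
8&$\PSp_8(q)$&$A_1^4$&six summands $2\otimes2$&12&$(6,2)$\\
9&$\mathrm P\Omega_8^\pm(q)$, ${}^3D_4(q)$&$A_1^4$&$2\otimes2\otimes2\otimes2$&12&$(4,3),(6,6)$\\
10&$\mathrm P\Omega_8^+(q)$, ${}^3D_4(q)$&$A_2T_2$&three summands $3\oplus3^*$&10&none\\
11&$G_2(q)$&$A_2$&$3\oplus3^*$&8&$(2,4),(3,5),(4,7)$\\
12&$G_2(q)$, ${}^2G_2(q)$&$A_1^2$&$2\otimes4$&6&none\\
13&$F_4(q)$, ${}^2F_4(q)$, $p=2$&$B_2^2$&two factors $4\otimes4$&20&none\\\hline
\end{tabular}
\medskip
\caption{The remaining reductive subgroups. Each row covers all rational forms of $\bar M$. The module $I=\mathrm{Lie}(\bar S)/\mathrm{Lie}(\bar M)$ is given up to composition factors, with modules denoted by their dimensions.}\label{tab}
\end{table}

\begin{lemma}\label{three}
In all these cases $b(G)\le3$. For subfield subgroups of degree $3$ we have $b(G)=2$.
\end{lemma}
\begin{proof}
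We use the probabilistic method of Liebeck and Shalev \cite{LSh}, with dimension estimates in the spirit of \cite{BGS}. Write $\fpr(x)=|x^G\cap M|/|x^G|$ for the proportion of points fixed by $x$. If $\sum_x\fpr(x)^t<1$, where $x$ runs over the elements of prime order in $M$, then $b(G)\le t+1$.

Call $x$ \emph{algebraic} if it is induced by an automorphism of the algebraic group $\bar S$. For such $x$, the Lang--Steinberg theorem shows that $x^G\cap M$ is a union of $q^{o(1)}$ classes of $M$. It also shows that a class of dimension $e$ gives finite classes of size $q^{e+o(1)}$. For the Suzuki and Ree groups, $q$ is to be replaced by $\sqrt q$ in these estimates.

Consider Table~\ref{tab}. For algebraic $x\in M$, let $c(x)$ be the codimension of $C_I(x)$ in $I$. The orbit of the base point of $\bar S/\bar M$ under $C_{\bar S}(x)$ has its tangent space inside $C_I(x)$. Hence $\dim x^{\bar S}-\dim x^{\bar M}\ge c(x)$. Summing over classes, the algebraic elements contribute at most
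$$q^{o(1)}\sum_xq^{-2c(x)}$$
to $\sum\fpr(x)^2$. Those with $2c(x)>\dim\bar M$ contribute $o(1)$.

The other algebraic elements lie in finitely many families, of dimension at most $\delta$ and with $c(x)\ge c$, where $(c,\delta)$ is listed in the last column. The families are as follows.
\begin{itemize}
\item Rows 2--4: reflections in an orthogonal factor of dimension $3$ or $4$, and in row 2 the involutions interchanging the two factors.
\item Row 5: pseudo-reflections or transvections in one or both factors, and graph involutions acting on $3\otimes3$ by transposition.
\item Row 6: reflections in $\GL_3$.
\item Rows 7 and 8: transvections in one factor.
\item Row 9: involutions inducing a transposition or a double transposition on the tensor factors.
\item Row 11: transvections, outer involutions, and the other elements of $\SL_3$ with eigenvalue $1$.
\end{itemize}
These lists are checked on the displayed modules using two facts. The eigenspaces of $g\otimes h$ have codimension at least $e$ times the least codimension of an eigenspace of $g$, where $e$ is the degree of $h$. An element cycling $s$ summands of dimension $e$ has $c(x)\ge(s-1)e$. In row 13 one also uses that these least codimensions, for a non-identity element of $B_2$ on its two $4$-dimensional modules, add up to at least $3$.

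We always have $\delta<2c$, except for the transvections in row 11. The non-identity elements of a root subgroup of $\SL_3^\pm(q)$ all have the same fixed points, so we need count only one from each root subgroup. This replaces $\delta=4$ by $3$. So the algebraic elements contribute $o(1)$.

A non-algebraic $x\in M$ of prime order $s$ is a field or graph-field automorphism. We have $|x^G|=|S|^{1-1/s+o(1)}$, and $M$ contains at most $|M|^{1-1/s+o(1)}$ such elements of order $s$. Their total contribution is at most $(|M|^3/|S|^2)^{1/2}q^{o(1)}$, which is $o(1)$.

Now let $M$ be a subfield or twisted subgroup of degree $k\in\{2,3\}$, and put $t=4-k$. For algebraic $x$ we have $\fpr(x)=|x^M|^{1-k+o(1)}$. So these elements contribute $\sum|x^M|^{-1+o(1)}$ to $\sum\fpr(x)^t$, the sum being over classes of $M$. Up to factors $q^{o(1)}$, each class has size at least the square of the number of classes. So this sum is $o(1)$.

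The non-algebraic elements of order $k$ have the form $\tau y$, where $\tau$ is an automorphism of order $k$ centralizing $M$, and $y$ is algebraic with $y^k=1$. There are at most $|M|^{5/8+o(1)}$ of them if $k=2$, and at most $|M|^{3/4+o(1)}$ if $k=3$. Their $G$-classes have size $|M|^{k-1+o(1)}$, so they contribute $o(1)$. The other non-algebraic elements contribute at most $(|M|^{t+1}/|S|^t)^{1/2}q^{o(1)}=o(1)$, as before.
\end{proof}

\begin{prop}\label{none}
None of the remaining actions is IBIS.
\end{prop}
\begin{proof}
By Lemma~\ref{three} we have $b(G)=3$, and subfield subgroups of degree $3$ do not occur. By Lemma~\ref{chain}, the largest component of $M$ has rank one. Let $K$ be a two-point stabilizer in $M$. All its non-identity elements have the same fixed points, so
\begin{equation}\label{TI}
C_G(x)\le N_G(K)\quad\text{for all }1\ne x\in K.
\end{equation}
In particular, distinct two-point stabilizers meet trivially. By Lemma~\ref{chain}, no such $K$ contains $M^*$, but some two-point stabilizer $K_0$ contains a Sylow $p$-subgroup $R$ of $M^*$. If $M$ had two or more components, then each would normalize $K_0$ by \eqref{TI}, and so would lie in $K_0$. Hence $M^*$ is quasisimple of rank one.

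Suppose that $M^*$ has a subgroup $L$ with $L\cap R\ne1$, $\langle L,R\rangle=M^*$ and $C_S(L)\not\le M$. Then $L$ fixes a second point, so $L\le K_0$ and $M^*\le K_0$, a contradiction. This disposes of the following cases.
\begin{itemize}
\item $M^*$ has type $\SU_3$. Take $L=\SU_2$. In $\PSL_3(q)$ its centralizer contains a torus of order at least $(q-1)/3$, which is not in $M$. In rows 6, 10 and 11 its centralizer is insoluble, while $C_M(L)$ is soluble.
\item $M^*$ has type $\SL_2(q^2)$ in row 3, or $\SL_2(q^3)$ in row 7. Take $L=\SL_2(q)$. Again $C_S(L)$ is insoluble and $C_M(L)$ is soluble.
\item $M^*=\Omega_4^-(q)$ in row 2, or $M^*=\Omega_4^-(q^2)$ in row 9. Take for $L$ the stabilizer of a non-singular vector. Then $C_{M\cap S}(L)$ has bounded order. On the other hand $L$ fixes pointwise a line of the natural module of $S$ in row 2, and a plane in row 9, and $C_S(L)$ has unbounded order.
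\end{itemize}

Next let $p$ be odd and $M^*=\PSL_2(q)$ or ${}^2G_2(q)$. This covers rows 1 and 4, the Ree groups in row 12, and ${}^2G_2(q)<G_2(q)$. Let $A<M^*$ be a four-group. We claim that $A$ fixes a second point. Outside row 4 this holds because $C_S(A)\not\le M$. In row 4, $\omega$ is a non-degenerate plane of the natural $\Omega_5(q)$-module. Here $A$ also fixes a plane of the same type spanned by an eigenvector in $\omega^\perp$ and a suitable vector of $\omega$.

So $A$ lies in a two-point stabilizer $K$. The centralizers in $M^*$ of the three involutions of $A$ generate $M^*$. By \eqref{TI}, $M^*$ normalizes $K$, and hence $M^*\le K$, a contradiction.

The last case is $M\cap S=\Sz(q)<\Sp_4(q)$. Let $P\ge R$ be a Sylow $2$-subgroup of $S$. Then $Z(R)\le P'=Z(P)$, so $P$ normalizes $O_2(K_0\cap S)=R$ by \eqref{TI}. An element $g\in R\setminus Z(R)$ is regular unipotent, and so has $q^2/2$ conjugates under $P$, all in $gP'$. But $|R\cap gP'|=q$, a contradiction.
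\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{affine}}

Let $H$ be an irreducible IBIS linear group with $|V|$ large. If $H$ is imprimitive, apply Proposition~\ref{imprim}. If $H$ is primitive with a large component of Lie type in characteristic $p$, apply Propositions~\ref{classical}, \ref{lie} and~\ref{sl2}. Otherwise apply Proposition~\ref{small}. In each case one of (a)--(i) holds.

Conversely, the groups in (a) and (b) are clearly IBIS. Proposition~\ref{classical} covers (e)--(i), except for (h) with $n=2$. In the remaining cases every vector has a non-trivial stabilizer, and the fixed spaces of non-identity elements are pairwise equal or meet trivially. Indeed, the non-zero ones are the two summands and the graphs of the elements of $L$ in (c), the $\F_q$-lines in (d), and the $\F_{q^2}$-lines in (h). So all irredundant bases of $H$ have size $2$. This proves Theorem~\ref{affine}.

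Now let $G$ be a primitive IBIS group of large degree. By \cite{LMM}, it is affine, almost simple, or as in (2). If its socle is alternating, then the action is natural by \cite{LeSp}. Sporadic socles give only finitely many groups. If its socle is of Lie type, then the results of \cite{MS} quoted in Section~4, Lemmas~\ref{parab} and~\ref{low}, and Proposition~\ref{none} show that $G$ appears in (3)--(7). The same results show that all the listed groups are IBIS. This proves Theorem~\ref{main}. \qed

\end{document}
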